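\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Hou's theorem]{A Short Proof of Hou's Theorem on the Complex Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold,
$n=\dim_{\mathbb C}M$, and $\omega_\varphi=\omega+\ddb\varphi$. The
Monge--Amp\`ere equation $\omega_\varphi^n=f\omega^n$ was treated by
Aubin~\cite{Aubin1970} for non-negative bisectional curvature and solved
in general by Yau~\cite{Yau}. It is the case $k=n$ of the complex Hessian
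equation
\begin{equation}
  \omega_\varphi^k\wedge\omega^{n-k}=f\omega^n,\qquad 2\le k\le n.
  \label{eq:main}
\end{equation}
By Stokes' theorem, a solution can exist only if
\begin{equation}
  \int_M f\omega^n=\int_M\omega^n.
  \label{eq:mass}
\end{equation}
For the real analogue see \cite{CNS,Li}, and for domains in $\mathbb C^n$
see \cite{Blocki2005}.

\medskip
We give a short proof of the following result of Hou~\cite{Hou}.

\begin{thm}\label{thm:main}
  Assume that the holomorphic bisectional curvature of $\omega$ is
  non-negative. For every smooth $f>0$ satisfying \eqref{eq:mass}, there
  is a smooth solution of \eqref{eq:main}, and any two solutions differ by
  a constant.
\end{thm}

Hou bounds $\varphi$ by Moser iteration, bounds $\nabla\varphi$ and
$\partial\bar\partial\varphi$ in terms of $\osc\varphi$ by two maximum
principle arguments, and then quotes the Evans--Krylov theory.
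Jbilou~\cite{Jbilou} proved the theorem independently, and
Kokarev~\cite{Kokarev} studied the equation under a pinching condition.
The curvature assumption was later removed by Dinew and
Ko{\l}odziej~\cite{DK}, who combined the estimate of Hou, Ma and
Wu~\cite{HMW} with a Liouville theorem. The recent papers \cite{CL,GS,HZZ}
replace the Liouville theorem by stability estimates. These works prove
more than Theorem~\ref{thm:main}, but they need both a zeroth order theory
and a delicate analysis of third order terms.

\medskip
We also use the continuity method, but we need no preliminary $C^0$ or
$C^1$ estimate, and we quote no \emph{a priori} estimate for a nonlinear
equation. Normalize the Laplacian by
$\Delta v=\frac1n g^{i\bar j}v_{i\bar j}$. Its Green function $G(x,\cdot)$
is bounded in $L^1$ uniformly in $x$ \cite[Theorem~4.13]{AubinBook}, so
there is $\kappa=\kappa(M,\omega)>0$ with
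\begin{equation}
  \osc_M v\le\kappa\max_M|\Delta v|\qquad\text{for all }v\in C^2(M).
  \label{eq:green}
\end{equation}
The two estimates we prove are the following.

\begin{prop}\label{prop:C2}
  Assume that the holomorphic bisectional curvature is non-negative. If
  $\varphi$ is a smooth solution of \eqref{eq:main} with $f>0$, and
  $\psi=f^{1/k}$, then
  \[
    0<1+\Delta\varphi\le
    2^{k+1}\Big(\max_M\,(\psi-\kappa\Delta\psi)\Big)^k.
  \]
\end{prop}

\begin{prop}\label{prop:holder}
  Let $\varphi$ be a smooth solution of \eqref{eq:main} with $f>0$ and
  $\int_M\varphi\,\omega^n=0$. Suppose that $1+\Delta\varphi$, $1/f$ and
  $\|f\|_{C^2}$ are at most $\Lambda$. Then
  $\|\varphi\|_{C^{2,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend
  only on $(M,\omega)$, $k$ and $\Lambda$.
\end{prop}

The main simplification is in Proposition~\ref{prop:C2}. As in \cite{Hou},
we apply the maximum principle to $\Delta\varphi-\varepsilon\varphi$, and
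inequality \eqref{eq:Lu} below is Hou's. He takes $\varepsilon=1$. However,
the curvature term has a good sign, so every $\varepsilon>0$ is allowed and
gives $\max\Delta\varphi\le C_\varepsilon+\varepsilon\osc\varphi$. For small
$\varepsilon$, the last term is absorbed by \eqref{eq:green}. The idea of
estimating the Laplacian before the function appears, under similar
curvature assumptions, in Chen--He \cite[Remark~2.1]{CH} for the
Monge--Amp\`ere equation and in Fu--Wang--Wu \cite{FWW} for a form-type
equation. Both arguments are completed by Moser iteration, which the choice
of $\varepsilon$ makes unnecessary here.

\smallskip
Proposition~\ref{prop:holder} is the Evans--Krylov estimate. It is known,
and a reader who accepts it, as is done in \cite{Hou}, may skip
Section~\ref{sec:holder}. It is obtained in \cite{Jbilou} through an
additional bound on the real Hessian, and in \cite{TWWY} through
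Caffarelli's perturbation theory. We derive it directly from the linear
weak Harnack inequality, by the classical oscillation argument of Evans and
Trudinger \cite[Section~17.4]{GT}. The obstacle to that argument on a
curved manifold is a group of third order terms, and we observe that they
form the divergence of a bounded vector field, up to a bounded error. The
divergence structure was used in a similar way for the Monge--Amp\`ere
equation by Siu~\cite{Siu} and B{\l}ocki~\cite{Blocki2000}.

\medskip
Section~\ref{sec:prelim} contains the algebra and the differentiated
equation, and Section~\ref{sec:unique} proves uniqueness. The two
propositions are proved in Sections~\ref{sec:C2} and~\ref{sec:holder}, and
existence is deduced in Section~\ref{sec:exist}.

\section{Preliminary}
\label{sec:prelim}

Let $\Hm$ be the space of $n\times n$ Hermitian matrices, with the pairing
$P\cdot H=P^{i\bar j}H_{i\bar j}$. Let $S_j(H)$ be the $j$-th elementary
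symmetric function of the eigenvalues of $H$, divided by $\binom nj$. Put
\[
  \Gamma_k=\{H\in\Hm \mid S_1(H)>0,\dots,S_k(H)>0\},\qquad
  F=S_k^{1/k}\ \text{ on }\Gamma_k.
\]
We use two classical facts \cite{Garding,CNS}; see also
\cite[Section~2]{Blocki2005}.
\begin{itemize}
  \item $\Gamma_k$ is a convex cone, and it is a connected component of the
    open set $\{S_k>0\}$.
  \item $F$ is concave on $\Gamma_k$, and its gradient
    $F'=(\partial F/\partial H_{i\bar j})$ is positive definite there.
\end{itemize}
In particular,
\begin{equation}
  F(\tilde H)-F(H)\le F'(H)\cdot(\tilde H-H)
  \qquad\text{for }H,\tilde H\in\Gamma_k.
  \label{eq:concave}
\end{equation}
Since $S_k$ is a multiple of the sum of the principal $k\times k$ minors,
$F'(H)$ is diagonal when $H$ is.

\begin{lem}\label{lem:algebra}
  Let $H=\operatorname{diag}(\lambda_1,\dots,\lambda_n)\in\Gamma_k$, and
  let $F_1,\dots,F_n$ be the diagonal entries of $F'(H)$. Then
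  \begin{enumerate}
    \item[(a)] $\sum_i\lambda_i^2\le n^2S_1(H)^2$;
    \item[(b)] $(F_i-F_p)(\lambda_p-\lambda_i)\ge0$ for all $i,p$;
    \item[(c)] $\sum_iF_i\ge S_1(H)^{1/k}-F(H)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (a) follows from $\sum\lambda_i^2=n^2S_1^2-n(n-1)S_2$ and $k\ge2$.
  For (b), apply \eqref{eq:concave} with $\tilde H$ obtained from $H$ by
  exchanging $\lambda_i$ and $\lambda_p$. For (c), apply it with
  $\tilde H=H+I$, and note that
  $S_k(H+I)=\sum_{j=0}^k\binom kjS_j(H)\ge S_1(H)$.
\end{proof}

Let $A=(\delta_{ij}+\varphi_{i\bar j})$ be the matrix of $\omega_\varphi$
in a local unitary frame. Equation \eqref{eq:main} says that $S_k(A)=f$.

\begin{lem}\label{lem:cone}
  If $\varphi\in C^2(M)$ solves \eqref{eq:main} with $f>0$, then
  $A\in\Gamma_k$ everywhere. In particular the equation is elliptic at
  $\varphi$.
\end{lem}

\begin{proof}
  The set of points where $A\in\Gamma_k$ is open and closed, because
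  $S_k(A)>0$ and $\Gamma_k$ is a component of $\{S_k>0\}$. It contains any
  minimum point of $\varphi$, since $A\ge I$ there.
\end{proof}

We may therefore write the equation as $F(A)=\psi$, with $\psi=f^{1/k}$.
Let $F^{i\bar j}$ be the entries of $F'(A)$. Indices after a comma denote
covariant derivatives with respect to $\omega$. Our curvature convention is
$R_{i\bar jp\bar q}=-\partial_p\partial_{\bar q}g_{i\bar j}$ at the center
of holomorphic normal coordinates, so the assumption of
Theorem~\ref{thm:main} gives $R_{i\bar ip\bar p}\ge0$.

\begin{lem}
  Let $\varphi$ be a smooth solution with $f>0$. At every point, and for
  every positive semidefinite $P\in\Hm$,
  \begin{gather}
    P^{p\bar q}F^{i\bar j}A_{i\bar j,p\bar q}\ge P^{p\bar q}\psi_{p\bar q},
    \label{eq:twice}\\
    A_{p\bar q,i\bar j}-A_{i\bar j,p\bar q}
    =\sum_m\big(R_{p\bar mi\bar j}A_{m\bar q}
      -R_{i\bar mp\bar q}A_{m\bar j}\big).
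    \label{eq:commute}
  \end{gather}
\end{lem}

\begin{proof}
  For \eqref{eq:twice}, choose the frame so that $P$ is diagonal. Since $F$
  is unitarily invariant, we can differentiate $F(A)=\psi$ covariantly. For
  each $p$,
  \[
    \psi_{p\bar p}=F^{i\bar j}A_{i\bar j,p\bar p}
      +F''(A)(A_{,p},A_{,\bar p}).
  \]
  Write $A_{,p}=X+\sqrt{-1}\,Y$ with $X,Y\in\Hm$. Then
  $A_{,\bar p}=X-\sqrt{-1}\,Y$, so the last term is
  $F''(A)(X,X)+F''(A)(Y,Y)\le0$.

  At the center of normal coordinates, the components of $\omega_\varphi$
  satisfy
  \[
    A_{i\bar j,p\bar q}=\partial_p\partial_{\bar q}A_{i\bar j}
      +\sum_mR_{i\bar mp\bar q}A_{m\bar j}.
  \]
  Since $\omega_\varphi$ is closed,
  $\partial_p\partial_{\bar q}A_{i\bar j}
  =\partial_i\partial_{\bar j}A_{p\bar q}$, and \eqref{eq:commute} follows.
\end{proof}

The linearizations of $F(A)$ and of $S_k(A)$ at a smooth solution are
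\[
  Lv=F^{i\bar j}v_{i\bar j}\quad\text{and}\quad
  \cL v=a^{i\bar j}v_{i\bar j},\qquad\text{where }
  a^{i\bar j}=k\psi^{k-1}F^{i\bar j}.
\]
By \eqref{eq:main},
$(\cL v)\,\omega^n=k\ddb v\wedge\omega_\varphi^{k-1}\wedge\omega^{n-k}$.
Thus $a^{i\bar j}$ is a constant multiple of the tensor dual to the closed
form $\omega_\varphi^{k-1}\wedge\omega^{n-k}$, and so it is divergence
free:
\begin{equation}
  a^{i\bar j}{}_{,i}=a^{i\bar j}{}_{,\bar j}=0,\qquad
  \cL v=\operatorname{Re}\,(a^{i\bar j}v_i)_{,\bar j}.
  \label{eq:div}
\end{equation}

\section{Uniqueness}
\label{sec:unique}

Let $\varphi_0,\varphi_1$ be two solutions, with matrices $A_0,A_1$. By
Lemma~\ref{lem:cone} and convexity, $A_t=(1-t)A_0+tA_1$ lies in $\Gamma_k$
for $0\le t\le1$. Hence
\[
  0=F(A_1)-F(A_0)
   =\Big(\int_0^1F'(A_t)\,dt\Big)^{i\bar j}(\varphi_1-\varphi_0)_{i\bar j}.
\]
The coefficient matrix is continuous and positive definite, so
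$\varphi_1-\varphi_0$ is constant by the strong maximum principle.

\section{$C^2$ estimate}
\label{sec:C2}

\begin{proof}[Proof of Proposition~\ref{prop:C2}]
Put $u=1+\Delta\varphi=S_1(A)$ and $U=\max_Mu$. We have $u>0$ by
Lemma~\ref{lem:cone}, and $U\ge1$ because $u$ has mean value $1$. So
$|\Delta\varphi|\le U$, and \eqref{eq:green} gives
\begin{equation}
  \osc_M\varphi\le\kappa U.
  \label{eq:osc}
\end{equation}

At a given point, choose a unitary frame in which
$A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. By \eqref{eq:commute},
and by \eqref{eq:twice} with $P=I$,
\begin{align*}
  nLu=\sum_{i,p}F_iA_{p\bar p,i\bar i}
  &=\sum_{i,p}F_iA_{i\bar i,p\bar p}
    +\sum_{i,p}R_{i\bar ip\bar p}F_i(\lambda_p-\lambda_i)\\
  &\ge n\Delta\psi
    +\sum_{i<p}R_{i\bar ip\bar p}(F_i-F_p)(\lambda_p-\lambda_i).
\end{align*}
The last sum is non-negative by Lemma~\ref{lem:algebra}(b) and the
curvature assumption, which is used only here. Thus
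\begin{equation}
  Lu\ge\Delta\psi.
  \label{eq:Lu}
\end{equation}
Euler's identity $\sum F_i\lambda_i=\psi$ and Lemma~\ref{lem:algebra}(c)
give
\[
  L\varphi=\psi-\sum_iF_i\le2\psi-u^{1/k}.
\]

Let $x_0$ be a maximum point of $u-\varphi/(2\kappa)$. At $x_0$,
\[
  0\ge L(2\kappa u-\varphi)\ge2\kappa\Delta\psi-2\psi+u^{1/k}.
\]
Hence $u(x_0)\le(2b)^k$, where $b=\max_M(\psi-\kappa\Delta\psi)$. By the
choice of $x_0$ and \eqref{eq:osc},
\[
  U\le u(x_0)+\frac{\osc_M\varphi}{2\kappa}\le(2b)^k+\frac U2.
\]
Therefore $U\le2^{k+1}b^k$.
\end{proof}

\section{$C^{2,\alpha}$ estimate}
\label{sec:holder}

We use the weak Harnack inequality for linear equations in the following
form \cite[Theorem~8.18, with $p=1$]{GT}. Let $B_r\subset B_{4r}$ be
concentric balls in $\mathbb R^{2n}$ with $r\le1$. Suppose that
$v\in W^{1,2}(B_{4r})$ is non-negative and satisfies
\[
  \partial_\mu(b^{\mu\nu}\partial_\nu v)\le h+\partial_\mu W^\mu,
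\]
where $(b^{\mu\nu})$ is bounded and uniformly positive definite, and $h,W$
are bounded. Then
\begin{equation}
  \frac1{|B_r|}\int_{B_r}v\le C\Big(\inf_{B_r}v+r\Big),
  \label{eq:harnack}
\end{equation}
with $C$ depending only on $n$ and these bounds.

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
All constants below depend only on $(M,\omega)$, $k$ and $\Lambda$.

\smallskip
\emph{Step 1: a finite family of matrices.}
The matrix $A$ takes values in
\[
  K=\{H\in\Gamma_k\mid S_1(H)\le\Lambda,\ S_k(H)\ge1/\Lambda\}.
\]
This set is bounded by Lemma~\ref{lem:algebra}(a), and closed because
$\Gamma_k$ is relatively closed in $\{S_k>0\}$. So $F'(K)$ is a compact set
of positive definite matrices, and $\cL$ is uniformly elliptic.

Cover $F'(K)$ by the interiors of finitely many full-dimensional simplices
in $\Hm$ with positive definite vertices, and list all the vertices as
$P_1,\dots,P_N$. They span $\Hm$. For some $c\in(0,1]$, the translate
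$F'(K)-c\sum_sP_s$ still lies in their convex hull. So for every $H\in K$
we can write
\begin{equation}
  F'(H)=\sum_s\beta_sP_s,\qquad c\le\beta_s\le2.
  \label{eq:beta}
\end{equation}

\smallskip
\emph{Step 2: subsolutions.}
Cover $M$ by finitely many coordinate balls of radius $1$, such that each
concentric closed ball of radius $2$ lies in the chart. Work in one of the
larger balls, and fix a smooth unitary frame on it. Regard $P_s$ as the
tensor field with constant components in this frame, and put
$w_s=P_s\cdot A$. Dropping the index $s$, the product rule gives
\[
  w_{i\bar j}=P\cdot A_{,i\bar j}-P_{,\bar ji}\cdot A
    +(P_{,i}\cdot A)_{,\bar j}+(P_{,\bar j}\cdot A)_{,i}.
\]
Contract with $a^{i\bar j}$ and take real parts. The first term is then
bounded below, by \eqref{eq:twice} and \eqref{eq:commute}. The second is
bounded. By \eqref{eq:div}, the last two form the divergence of the real
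vector field $V$ with components $V^i=a^{i\bar j}P_{,\bar j}\cdot A$. Thus
\[
  \cL w_s\ge-C+\dv V_s,\qquad |V_s|\le C.
\]
Let $B_r\subset B_{4r}$ be concentric balls with center in the unit ball
and $4r\le1$. After multiplying by the volume density, and using
\eqref{eq:div}, we see that \eqref{eq:harnack} applies to
\[
  v_s=\sup_{B_{4r}}w_s-w_s\ge0.
\]
Put $\theta(r)=\sum_s\osc_{B_r}w_s$. Since
$\inf_{B_r}v_s\le\osc_{B_{4r}}w_s-\osc_{B_r}w_s$, we obtain
\begin{equation}
  \frac1{|B_r|}\int_{B_r}\sum_sv_s\le C\big(\theta(4r)-\theta(r)+r\big).
  \label{eq:mean}
\end{equation}

\smallskip
\emph{Step 3: decay of the oscillation.}
Let $x,y\in B_{4r}$, and take the coefficients $\beta_s$ of \eqref{eq:beta}
for $H=A(x)$. By \eqref{eq:concave},
\[
  -Cr\le\psi(y)-\psi(x)\le\sum_s\beta_s\big(w_s(y)-w_s(x)\big)
  =\sum_s\beta_s\big(v_s(x)-v_s(y)\big).
\]
Hence $c\,v_l(y)\le2\sum_sv_s(x)+Cr$ for each $l$. Taking the supremum over
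$y$ and summing over $l$ gives
\[
  \theta(4r)\le C\Big(\sum_sv_s(x)+r\Big).
\]
Average over $x\in B_r$ and use \eqref{eq:mean}. For some $C_1\ge2$,
\[
  \theta(4r)\le C_1\big(\theta(4r)-\theta(r)+r\big).
\]
With $\gamma=1-1/C_1\in[\frac12,1)$, it follows that
\[
  \theta(r)+r\le\gamma\,\theta(4r)+2r\le\gamma\big(\theta(4r)+4r\big).
\]
Since $\theta(1)\le C$, iteration gives $\theta(r)\le Cr^\alpha$, where
$4^{-\alpha}=\gamma$.

The $P_s$ span $\Hm$, so $\|\Delta\varphi\|_{C^\alpha(M)}\le C$. Also
$\|\varphi\|_{C^0}\le C$, by \eqref{eq:green} and the normalization. The
Schauder estimate for $\Delta$ now gives
$\|\varphi\|_{C^{2,\alpha}}\le C$.
\end{proof}

\section{Existence}
\label{sec:exist}

For $0\le t\le1$ let $f_t=1-t+tf$. These functions satisfy
\eqref{eq:mass}, are bounded in $C^2$, and have a common positive lower
bound. By Propositions~\ref{prop:C2} and~\ref{prop:holder}, there are
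$\alpha$ and $C$, independent of $t$, such that
$\|\varphi\|_{C^{2,\alpha}}\le C$ for every smooth solution of
\begin{equation}
  S_k(A)=f_t,\qquad\int_M\varphi\,\omega^n=0.
  \label{eq:path}
\end{equation}
Every $C^{2,\alpha}$ solution of \eqref{eq:path} is smooth. Indeed, the
equation is elliptic by Lemma~\ref{lem:cone}, so the linear Schauder
estimates apply to difference quotients of the solution and then to its
derivatives; see \cite[Lemma~17.16]{GT}.

Let $T$ be the set of $t\in[0,1]$ for which \eqref{eq:path} has a
$C^{2,\alpha}$ solution. It contains $0$, with $\varphi=0$. It is closed by
the uniform bound and the Arzel\`a--Ascoli theorem.

To see that $T$ is open, consider the smooth map
$\varphi\mapsto S_k(A)-1$. By Stokes' theorem, it sends the functions of
mean zero in $C^{2,\alpha}(M)$ to the functions of mean zero in
$C^\alpha(M)$. Its derivative at a solution is $\cL$. This operator is
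elliptic, it is formally self-adjoint by \eqref{eq:div}, and its kernel
consists of the constants. By the Fredholm alternative it is an isomorphism
between the two spaces, and the inverse function theorem shows that $T$ is
open.

Therefore $1\in T$. Together with Section~\ref{sec:unique}, this proves
Theorem~\ref{thm:main}. \qed

\end{document}
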